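# The quotient rank of a numerical semigroup is not computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A numerical semigroup is a *k-quotient* if it is the quotient of a k-generated numerical semigroup by a positive integer. It is *k-normalescent* if it is a linear image of the lattice points of a k-dimensional rational cone. Bogart, O'Neill and Woods conjectured that the least such k is computable in both cases. We disprove both conjectures. For every sufficiently large fixed k, no algorithm recognizes k-quotients. For normalescence we find the exact threshold: k-normalescence is decidable if and only if k ≤ 5. We also show that 3-quotients can be recognized, which solves a problem of Delgado, García-Sánchez and Rosales.

## 1. Introduction

A *numerical semigroup* is a submonoid $S$ of $\mathbb N=\{0,1,2,\dots\}$ with finite complement. The elements of the complement are its *gaps*. As input to an algorithm, $S$ is given by generators or, equivalently, by its gaps.

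Following [1, 2], we call $S$ a *$k$-quotient* if
$$S=\langle b_1,\dots,b_k\rangle/d=\{x\in\mathbb N: dx\in\langle b_1,\dots,b_k\rangle\}$$
for some positive integers $b_1,\dots,b_k,d$. We call $S$ *$k$-normalescent* if $S=\pi(C\cap\mathbb Z^m)$ for a $k$-dimensional rational polyhedral cone $C\subseteq\mathbb R^m$ and an integer linear form $\pi$. Each property passes from $k$ to $k+1$, and every $k$-quotient is $k$-normalescent. The least values of $k$ are the *quotient rank* and the *normalescence rank* of $S$.

### Previous results

For $k=2$ both classes coincide with the proportionally modular semigroups [12], which can be recognized algorithmically [11]. Delgado, García-Sánchez and Rosales [3, §3] asked for a procedure that recognizes 3-quotients.

Bogart, O'Neill and Woods found a necessary condition for each property, showed that both ranks are unbounded, and characterized $k$-quotients by cones with $k$ extreme rays [1, 2]. They asked for an algorithm recognizing $k$-quotients [1, Problem 1.2], and conjectured that both ranks are computable [2, §1]. To our knowledge, decidability was open for both properties and every $k\ge3$. Ojeda and Rosales record the quotient problem as open in [9] and, in May 2026, in [10].

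### New results

**Theorem A.** *There is a constant $k_0$ such that, for every fixed $k\ge k_0$, no algorithm decides whether a given numerical semigroup is a $k$-quotient. In fact, no decidable class of numerical semigroups contains all $k$-quotients and consists only of $k$-normalescent semigroups.*

**Theorem B.** *Fix $k\geq 1$. There is an algorithm deciding whether a given numerical semigroup is $k$-normalescent if and only if $k\le5$.*

**Theorem C.** *There is an algorithm deciding whether a given numerical semigroup is a 3-quotient.*

In particular, neither rank is computable. The authors of [1, 2] observed that small semigroups seem to need very large denominators $d$. This growth is in fact beyond any computable bound.

**Corollary D.** *Let $k\ge k_0$. There is no computable function $f$ such that every $k$-quotient generated by integers at most $x$ can be written as $\langle b_1,\dots,b_k\rangle/d$ with $d\le f(x)$.*

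*Proof.* In such a representation, any $b_j>dx$ can be deleted without changing the quotient. So $f$ would reduce the recognition of $k$-quotients to a finite search. ∎

### Method

Both properties concern lifting the generators of $S$ to lattice points of a cone that has no lattice point above a gap. In Section 2 we show that a suitable finite set of gaps forces a prescribed integer linear form to exist on every such lift. In Section 3 we impose these conditions on the facets of a four-dimensional cone. The resulting lifts to dimension six encode solutions of linear equations in unknown matrices from $GL_2(\mathbb Z)$, and such equations encode Hilbert's tenth problem. Section 4 passes to simplicial cones and to numerical semigroups. Section 5 gives the algorithms.

Encoding polynomial equations by low-rank conditions has precedents, notably Shitov's work on matrix completion and tensor rank [14]. The branching step in Section 5 follows Lenstra's approach to integer programming [5].

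### Results used

* **(E1)** [2, Main Theorem] A numerical semigroup is a $k$-quotient if and only if it equals $\pi(C\cap\mathbb Z^m)$ for an integer linear form $\pi$ and a rational cone $C$ with $k$ extreme rays. We apply this only to simplicial cones with $\pi>0$ on $C\setminus\{0\}$.
* **(E2)** (Davis–Putnam–Robinson–Matiyasevich [8]) Let $\mathcal H\subseteq\mathbb N$ be the halting set. There is an integer polynomial $f$ such that $\nu\in\mathcal H$ if and only if $f(\nu,x_1,\dots,x_l)=0$ has a solution in integers.
* **(E3)** [13, Corollary 4.1a] A rational system $Mu=\chi$ has an integer solution if and only if $\lambda\chi\in\mathbb Z$ for every rational row vector $\lambda$ with $\lambda M$ integral.
* **(E4)** (Flatness; see [4]) There is an explicit integer $\omega$ with the following property. For every compact convex $K\subseteq\mathbb R^r$ without lattice points, where $r\le4$, some primitive integer linear form varies by at most $\omega$ on $K$.
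* **(E5)** Presburger arithmetic is decidable. So is the first-order theory of $(\mathbb R,+,<,0,1)$ with a predicate for $\mathbb Z$ [15].
* **(E6)** (Lohrey [6]) In a hyperbolic group, the set of solutions $(n_1,\dots,n_l)\in\mathbb N^l$ of an equation $v_0u_1^{n_1}v_1\cdots u_l^{n_l}v_l=1$ is effectively Presburger definable. Splitting by signs gives the same for integer exponents. This applies to $GL_2(\mathbb Z)$, which is virtually free (see [7]).

## 2. Lifts and a forcing lemma

A *configuration* in $\mathbb Z^m$ is a finite nonempty family $p=(p_i)_{i\in I}$, with repetitions allowed, on which some integer linear form $h$, the *height*, is positive. We identify a face of $\operatorname{cone}(p)$ with the set of indices $i$ for which $p_i$ lies on it. An *instance* is a pair $(p,B)$ with $B\subseteq\mathbb Z^m$ finite.

A cone in $\mathbb R^m\times\mathbb R^r$ *avoids* $B$ if it is disjoint from $B\times\mathbb Z^r$. An *$r$-lift* of $p$ is a family $y=(y_i)_{i\in I}$ in $\mathbb Z^r$. It *avoids* $B$ if the cone
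$$C(y)=\operatorname{cone}\{(p_i,y_i):i\in I\}$$
does. The instance is *$r$-liftable* if such a lift exists. Two facts are immediate.

* **(L1)** Avoidance is unchanged if $y_i$ is replaced by $Uy_i+Tp_i$, where $U\in GL_r(\mathbb Z)$ and $T$ is an integer matrix.
* **(L2)** If $B$ lies on a face $X$, then $y$ avoids $B$ if and only if its restriction to $X$ does.

**Lemma 2.1.** *Let $a=(a_i)$ be positive integers with greatest common divisor 1, and let $B\subseteq\mathbb N$ be finite. Some $k$-normalescent semigroup contains all $a_i$ and is disjoint from $B$ if and only if $(a,B)$ is $(k-1)$-liftable.*

*Proof.* If $y$ avoids $B$, the first coordinates of the lattice points of $C(y)$ form such a semigroup. Conversely, let $S=\pi(C\cap\mathbb Z^m)$ be such a semigroup. The lattice $\mathbb Z^m\cap\operatorname{span}C$ has rank $k$, and $\pi$ maps it onto $\mathbb Z$. Identify it with $\mathbb Z\times\mathbb Z^{k-1}$ so that $\pi$ is the first coordinate, and choose a lattice point $(a_i,y_i)\in C$ for each $i$. Then $C(y)\subseteq C$ avoids $B$. ∎

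Write $\|\xi\|$ for the distance from a real number $\xi$ to the nearest integer. For a configuration $p$ put
$$\kappa(p)=\frac{\sum_i h(p_i)}{\min_i h(p_i)}\ \ge\ |I|.$$

**Lemma 2.2 (forcing).** *Let $p$ be a configuration, $\ell$ a rational linear form, and $\chi_i$ integers with*
$$|\chi_i-\ell(p_i)|\le\frac1{12\,\kappa(p)}\qquad(i\in I).$$
*Put*
$$B(\ell)=\Big\{z\in\mathbb Z^m\cap\sum_i[0,1]\,p_i:\ \|\ell(z)\|\ge\tfrac14\Big\}.$$
*For every $r$, an $r$-lift $y$ avoids $B(\ell)$ if and only if some integer linear form $u$ on $\mathbb Z^{m+r}$ satisfies $u(p_i,y_i)=\chi_i$ for all $i$.*

*Proof.* Write $x_i=(p_i,y_i)$.

Suppose $u$ exists, and suppose $x=\sum\mu_ix_i$, with $\mu_i\ge0$, is a lattice point above some $z\in B(\ell)$. Since $h(z)\le\sum h(p_i)$, we have $\sum\mu_i\le\kappa(p)$. So the integer $u(x)=\sum\mu_i\chi_i$ is within $1/12$ of $\ell(z)$, a contradiction.

Suppose $u$ does not exist. By (E3) there are rationals $\lambda_i$ with $\sum\lambda_ix_i$ integral and $\sum\lambda_i\chi_i\notin\mathbb Z$. After multiplying by a suitable power of 2, we have $\|\sum\lambda_i\chi_i\|\ge1/3$. Replacing each $\lambda_i$ by its fractional part preserves this inequality and the integrality of $\sum\lambda_ix_i$. Then $z=\sum\lambda_ip_i$ satisfies $\|\ell(z)\|\ge\frac13-\frac1{12}=\frac14$. Hence $\sum\lambda_ix_i$ is a lattice point of $C(y)$ above $z\in B(\ell)$. ∎

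## 3. Lifting from dimension four to dimension six

This section proves the following.

**Proposition 3.1.** *There are a constant $n$ and an algorithm with the following property. Given $\nu\in\mathbb N$, the algorithm produces*

* *a configuration $p$ of $n$ vectors that generate the group $\mathbb Z^4$ and have positive last coordinate, and*
* *a finite list $\mathcal B$ of finite subsets of $\mathbb Z^4\cap\operatorname{cone}(p)$,*

*such that $\nu\in\mathcal H$ if and only if $(p,B)$ is 2-liftable for some $B\in\mathcal B$.*

### 3.1. Linear equations in unimodular matrices

Let $e_1,e_2$ be the standard basis of $\mathbb Z^2$.

**Lemma 3.2.** *There are constants $t,E\ge2$ such that from $\nu$ one can compute vectors $d_{s,j}\in\mathbb Z^2$ for which the system*
$$\sum_{s=1}^tU_s\,d_{s,j}=0\qquad(1\le j\le E)\tag{1}$$
*has a solution $U_1,\dots,U_t\in GL_2(\mathbb Z)$ if and only if $\nu\in\mathcal H$.*

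*Proof.* Introduce an unknown for each subexpression of the polynomial in (E2). This gives a system of equations $f_1f_2=f_3$, where the $f_i$ are affine forms with integer coefficients, that is solvable in integers exactly when $\nu\in\mathcal H$. The numbers of unknowns and equations do not depend on $\nu$.

We first pass to unknown vectors in $\mathbb Z^2$. A *term* is an integer combination of $e_1$, $e_2$ and the unknown vectors. We use only conditions saying that two terms form a basis of $\mathbb Z^2$. Note that for an integer $c$, we have $1+3c=\pm1$ only if $c=0$.

For each scalar unknown $x$ take vectors $v_x,w_x$, and require that
$$(e_1,\ e_2+3v_x),\qquad(e_1+3w_x,\ e_2),\qquad(e_1+e_2,\ e_2+3v_x+3w_x)$$
be bases. The first two conditions say that $v_x=(x,0)$ and $w_x=(0,x')$ for integers $x,x'$. The third determinant is then $1+3(x'-x)$, so the third condition says that $x'=x$. Thus every vector whose entries are affine forms in the scalars is a term. The equation $f_1f_2=f_3$ holds exactly when $(1,f_1)$ and $(3f_2,\,1+3f_3)$ form a basis, since their determinant is $1+3(f_3-f_1f_2)$.

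We now pass to unknown matrices in $GL_2(\mathbb Z)$.

* Replace each unknown vector by $Ue_1+U'e_1$, with two new unknowns $U,U'$. This loses nothing, because $(x,y)=(x-1,1)+(1,y-1)$ is a sum of two primitive vectors.
* Replace each condition "$(T,T')$ is a basis" by $Ue_1=T$ and $Ue_2=T'$, with a new unknown $U$.
* Replace the constant summands $e_1,e_2$ in all terms by $U_1e_1,U_1e_2$, with one further unknown $U_1$.

The resulting system has the form (1). Its solution set is invariant under simultaneous left multiplication by $GL_2(\mathbb Z)$. So it is solvable if and only if it is solvable with $U_1$ the identity, that is, if and only if $\nu\in\mathcal H$. ∎

### 3.2. A cone that carries the equations

We use the cone over a barrel-shaped 3-polytope. Each horizontal belt of facets will carry one equation, and each unknown matrix will be constant along a meridian.

Fix a convex polygon with the origin in its interior and with $2t$ integer vertices $P_a$, indexed cyclically by $a\in\{1,\dots,2t\}$. For each $a$ there is a linear form $\alpha_a$ with $\alpha_a(P_{a'})\le1$ for all $a'$, and with equality exactly for $a'\in\{a,a+1\}$.

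For $0\le j\le E$ put $Q_j=(j,\ j^2+E^2)$. For $1\le j\le E$, the linear form
$$\beta_j(x_1,x_2)=\frac{x_2-(2j-1)x_1}{E^2-j(j-1)}\qquad\text{satisfies}\qquad\beta_j(Q_{j'})=1+\frac{(j'-j)(j'-j+1)}{E^2-j(j-1)}.$$
So $\beta_j(Q_{j'})\ge1$, with equality exactly for $j'\in\{j-1,j\}$.

Let $I$ consist of all triples $(a,j,0)$ with $0\le j\le E$ and, for even $a$, the additional triples $(a,j,1)$ and $(a,j,2)$. Put
$$q_{(a,j,c)}=(P_a,Q_j)\in\mathbb Z^4 .$$
These vectors span $\mathbb R^4$, and the last coordinate $h$ is a height. For $1\le j\le E$, the form $(P,Q)\mapsto\beta_j(Q)-\alpha_a(P)$ shows that
$$F_{a,j}=\{(a',j',c)\in I:\ a'\in\{a,a+1\},\ j'\in\{j-1,j\}\}$$
is a proper face of $\operatorname{cone}(q)$. For a function $Y$ on this face, write
$$\square_{a,j}Y=Y_{(a+1,j,0)}-Y_{(a,j,0)}-Y_{(a+1,j-1,0)}+Y_{(a,j-1,0)} .$$
The face carries four distinct vectors. They span a space of dimension three, and their only linear relation is $\square_{a,j}q=0$. Hence:

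> (∗) A function on $F_{a,j}$ is a linear function of $q_i$ if and only if it does not depend on $c$ and is annihilated by $\square_{a,j}$.

For each $F=F_{a,j}$ define $g_F:F\to\mathbb Z^2$ as follows. On indices with $c\in\{1,2\}$ its value is $e_c$. On indices with $c=0$ its value is zero, except that
$$g_F(a+1,j,0)=d_{s,j}\qquad\text{when }a=2s.$$

Call $Y:I\to\mathbb Z^2$ *compatible* if for each of these faces $F$ there are an integer $2\times2$ matrix $W_F$ and a rational $2\times4$ matrix $L_F$ with
$$W_FY_i=g_F(i)+L_Fq_i\qquad(i\in F).\tag{2}$$

**Lemma 3.3.** *A compatible $Y$ exists if and only if (1) is solvable in $GL_2(\mathbb Z)$.*

*Proof.* Let $Y$ be compatible. Let $U_{s,j}$ be the matrix with columns $Y_{(2s,j,c)}-Y_{(2s,j,0)}$ for $c=1,2$. If $F$ is $F_{2s-1,j}$ or $F_{2s,j}$, then (2) shows that $W_FU_{s,j-1}$ and $W_FU_{s,j}$ both equal the identity. So $U_{s,j}$ is a matrix $U_s\in GL_2(\mathbb Z)$ independent of $j$, and $W_F=U_s^{-1}$. Applying $\square$ to (2) gives
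$$\square_{2s-1,j}Y=0,\qquad\square_{2s,j}Y=U_sd_{s,j}.\tag{3}$$
The cyclic sum $\sum_a\square_{a,j}Y$ telescopes to zero, which is (1).

Conversely, let $(U_s)$ solve (1). Put $\delta_{2s-1,j}=0$ and $\delta_{2s,j}=U_sd_{s,j}$, and define
$$Y_{(a,j,0)}=\sum_{1\le a'<a}\ \sum_{1\le j'\le j}\delta_{a',j'},\qquad Y_{(2s,j,c)}=Y_{(2s,j,0)}+U_se_c\quad(c=1,2).$$
By (1), the first formula gives the same value for $a=2t+1$ as for $a=1$. So (3) holds on all the faces. If $F$ is $F_{2s-1,j}$ or $F_{2s,j}$, then $U_s^{-1}Y-g_F$ satisfies the conditions of (∗) on $F$. This proves (2). ∎

### 3.3. Proof of Proposition 3.1

We rescale the $q_i$ so that Lemma 2.2 can enforce (2). Let $H=\sum_ih(q_i)$, and let $G\ge1$ bound the absolute values of the entries of all $g_F$. Find $N\ge24GH$ and distinct primes $N_i\in[N,2N]$ for $i\in I$; these exist by the prime number theorem. Put
$$D=\prod_iN_i,\qquad p_i=\frac D{N_i}\,q_i .$$
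The cone and its faces are unchanged, and every subfamily of $p$ has $\kappa\le2H$.

Fix one of the faces $F=F_{a,j}$. Call a rational $2\times4$ matrix $L$ *admissible for $F$* if
$$\chi_i:=\frac{g_F(i)+Lq_i}{N_i}\in\mathbb Z^2\qquad(i\in F).$$
In that case the entries of $\chi_i-(L/D)p_i=g_F(i)/N_i$ have absolute value at most $1/(24H)$. So Lemma 2.2 applies to $(p_i)_{i\in F}$ and each row of $L/D$. Let $B_F(L)$ be the union of the two resulting sets. It lies on the face $F$. By Lemma 2.2 and (L2), a 2-lift $y$ of $p$ avoids $B_F(L)$ if and only if
$$\chi_i=Wy_i+Tp_i\quad(i\in F)\qquad\text{for some integer matrices }W,T.\tag{4}$$

Only finitely many sets $B_F(L)$ occur, and they can be listed. Indeed, let $\Lambda=\mathbb Z^4\cap\operatorname{span}\{q_i:i\in F\}$. Both admissibility and $B_F(L)$ depend only on the class of $L|_\Lambda$ modulo $D\cdot\operatorname{Hom}(\Lambda,\mathbb Z^2)$. An admissible $L$ is integral on the $q_i$ with $i\in F$, and these generate a subgroup of finite index in $\Lambda$. So there are only finitely many classes to test.

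Let $\mathcal B$ be the list of all unions $\bigcup_FB_F(L_F)$, where each $L_F$ is admissible for $F$.

Suppose a 2-lift $y$ avoids a member of $\mathcal B$. Multiplying (4) by $N_i$ gives
$$W(N_iy_i)=g_F(i)+(L_F-DT)q_i\qquad(i\in F).$$
So $Y_i=N_iy_i$ is compatible.

Conversely, let $Y$ be compatible. For every $v\in\mathbb Z^2$, the function $Y_i+h(q_i)v$ is also compatible, since the change can be absorbed in $L_F$. As $0<h(q_i)<N_i$, the Chinese remainder theorem lets us choose $v$ so that $N_i$ divides $Y_i+h(q_i)v$ for all $i$. We may therefore assume that $Y_i=N_iy_i$ with $y_i\in\mathbb Z^2$. Dividing (2) by $N_i$ shows that $L_F$ is admissible and that (4) holds with $T=0$. So $y$ avoids $\bigcup_FB_F(L_F)\in\mathcal B$.

With Lemmas 3.2 and 3.3, this proves the required equivalence. Finally, append to $p$ an integer point deep in the interior of the cone, together with its four translates by the standard basis vectors. The family now generates $\mathbb Z^4$. Liftability is unaffected by (L2), because every member of $\mathcal B$ lies on the boundary of the cone. The number of vectors is $n=4t(E+1)+5$, which does not depend on $\nu$. ∎

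## 4. Undecidability for numerical semigroups

### 4.1. Reduction to dimension one

For an integer $R\ge1$ let
$$K_R=\{z\in\mathbb R^m:\ |z_j|\le Rz_m\text{ for all }j\}.$$
We read vectors as base-$N$ expansions, and use Lemma 2.2 to make every lift remember the digits.

**Lemma 4.1.** *Let $p$ be a finite family of nonzero vectors in $K_R\cap\mathbb Z^m$ that generates $\mathbb Z^m$, and let $B\subseteq K_R\cap\mathbb Z^m$ be finite. One can compute a primitive integer linear form $\varphi$, positive on $K_R\setminus\{0\}$, and a finite set $B'\subseteq\mathbb N$ such that:*

*(a) if $z\in K_R\cap\mathbb Z^m$ and $\varphi(z)\in B'$, then $z\in B$;*

*(b) if $(\varphi(p),B')$ is $(k-1)$-liftable, then $k\ge m$ and $(p,B)$ is $(k-m)$-liftable.*

*Proof.* Write $h(z)=z_m$. Choose an integer $H$ that is at least $\sum_ih(p_i)$ and at least $h(b)$ for all $b\in B$. Put $N=72RH^2$ and
$$\varphi_j(z)=\sum_{l>j}N^{\,l-1-j}z_l\quad(0\le j<m),\qquad\varphi=\varphi_0 .$$
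The $\varphi_j$ form a basis of the dual lattice of $\mathbb Z^m$. On $K_R$ we have
$$\left|\frac{\varphi(z)}{N^j}-\varphi_j(z)\right|\le\frac{2R\,h(z)}N .\tag{5}$$
Taking $j=m-1$ gives
$$\tfrac12h(z)\le\frac{\varphi(z)}{N^{m-1}}\le\tfrac32h(z).\tag{6}$$
Put $a_i=\varphi(p_i)$ and
$$B'_j=\Big\{b\in\mathbb Z:\ 0\le b\le\sum_ia_i,\ \ \|b/N^j\|\ge\tfrac14\Big\},\qquad B'=\varphi(B)\cup\bigcup_{j=1}^{m-1}B'_j .$$

(a) By (6), every element of $B'$ is at most $\frac32HN^{m-1}$, and therefore $h(z)\le3H$. By (5), $\|\varphi(z)/N^j\|\le6RH/N<1/4$ for every $j$. So $\varphi(z)=\varphi(b)$ for some $b\in B$. The entries of $z-b$ have absolute value at most $4RH<N$, so $z=b$.

(b) By (6), $\kappa(a)\le3H$. By (5), $|a_i/N^j-\varphi_j(p_i)|\le1/(36H)$. Thus Lemma 2.2 applies with $\ell(b)=b/N^j$ and $\chi_i=\varphi_j(p_i)$, and its set $B(\ell)$ is $B'_j$.

Let $x_i\in\mathbb Z^k$ be the lifted vectors of a lift avoiding $B'$. We obtain integer linear forms $u_j$ with $u_j(x_i)=\varphi_j(p_i)$, where for $u_0$ we take the first coordinate. Define $\psi:\mathbb Z^k\to\mathbb Z^m$ by $\varphi_j\circ\psi=u_j$. Then $\psi(x_i)=p_i$, so $\psi$ is surjective. Identify $\mathbb Z^k$ with $\mathbb Z^m\times\mathbb Z^{k-m}$ so that $\psi$ is the projection. The $x_i$ now form a $(k-m)$-lift of $p$. A lattice point of their cone above $b\in B$ would have $u_0$-value $\varphi(b)\in B'$, which is excluded. ∎

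### 4.2. Making the cone simplicial

Let $p$ and $B\in\mathcal B$ be as in Proposition 3.1, with height $h(z)=z_4$, and let $s\ge0$. In $\mathbb Z^4\times\mathbb Z^s$, let $p^+$ consist of the vectors $(p_i,0)$ and the unit vectors $(0,e_1),\dots,(0,e_s)$. Put
$$B^+=B\times\{0\},\qquad h^+(z,w)=h(z)+w_1+\dots+w_s .$$
Let $\rho=\max_i|p_i|_\infty$, and let $K$ be the cone $\{(z,w):|(z,w)|_\infty\le18\rho\,h^+(z,w)\}$.

**Lemma 4.2.** *(a) If $(p^+,B^+)$ is 2-liftable, then so is $(p,B)$.*

*(b) If $(p,B)$ is 2-liftable, there is a rational cone $C^+\subseteq\mathbb R^{4+s}\times\mathbb R^2$ that*

* *avoids $B^+$,*
* *contains a lattice point above each vector of $p^+$, and*
* *is generated by vectors that project into $K\setminus\{0\}$.*

*If $s\ge n^5$, then $C^+$ can be chosen simplicial.*

*Proof.* For (a), restrict the lift.

For (b), let $y$ avoid $B$ and put $C=C(y)\subseteq\mathbb R^6$. We write points of the larger space as $(x,w)\in\mathbb R^6\times\mathbb R^s$. The cone $C\times\mathbb R^s_{\ge0}$ has the three listed properties. Now assume $s\ge n^5$.

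We first enclose $C$ in a simplicial cone whose projection is bounded independently of $y$, by the classical maximal-volume argument. Let $\delta=\dim C$, so $4\le\delta\le6$. Among the vectors $(p_i,y_i)/h(p_i)$, choose a basis $v_1,\dots,v_\delta$ of $\operatorname{span}C$ with maximal absolute determinant. Let $\lambda_1,\dots,\lambda_\delta$ be the dual basis, so that $h=\sum_l\lambda_l$ on $\operatorname{span}C$. By Cramer's rule, $\lambda_l\le h$ on $C$. Thus $C$ is contained in
$$C_0=\{x\in\operatorname{span}C:\ \lambda_l(x)\le h(x)\text{ for all }l\}.$$
This is the simplicial cone generated by the vectors
$$u_l=v_1+\dots+v_\delta-(\delta-1)v_l\qquad(1\le l\le\delta).$$
Each $u_l$ has height 1, and its first four coordinates have absolute value at most $(2\delta-3)\rho\le9\rho$.

The cone $C$ has at most $\binom n{\delta-1}\le n^5$ facets. So it is cut out of its span by rational inequalities $f_1,\dots,f_s\ge0$, with repetitions if needed. Scale these so that $|f_j(u_l)|\le1/(2s)$ for all $j$ and $l$. Put $f=(f_1,\dots,f_s)$ and
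$$C^+=\{(x,w):\ x\in C_0,\ \ w_j+f_j(x)\ge0\text{ for all }j\}.$$
The map $(x,w)\mapsto(x,w+f(x))$ identifies $C^+$ with $C_0\times\mathbb R^s_{\ge0}$, so $C^+$ is simplicial. Its section at $w=0$ is $C$. Hence it avoids $B^+$ and contains the lifts of the $p_i$. Its generators are the lattice points $(0,e_j)$ and the vectors $(u_l,-f(u_l))$. Each has $h^+\ge1/2$, and each projects to a vector with entries of absolute value at most $9\rho$. So the projections lie in $K\setminus\{0\}$. ∎

### 4.3. Proof of Theorem A, and of Theorem B for $k\ge6$

Put $k_0=6+n^5$. Fix $k\ge6$ and let $s=k-6$.

Given $\nu$, compute $p$ and $\mathcal B$ by Proposition 3.1. For each $B\in\mathcal B$ form $(p^+,B^+)$. Change coordinates in $\mathbb Z^{4+s}$ by replacing $z_4$ with $h^+$ and listing it last. This change is unimodular and carries $K$ into $K_{18\rho}$. Apply Lemma 4.1 with $m=k-2$ and $R=18\rho$ to obtain $\varphi$ and $B'$.

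The integers $\varphi(p_i^+)$ are positive. They have greatest common divisor 1, because $p^+$ generates the lattice and $\varphi$ is primitive. So only finitely many numerical semigroups contain them, and we can list those that are disjoint from $B'$. Let $\mathcal L(\nu)$ be the union of these lists over all $B\in\mathcal B$. It is a finite list, computable from $\nu$.

*If some member of $\mathcal L(\nu)$ is $k$-normalescent, then $\nu\in\mathcal H$.* By Lemma 2.1, the corresponding instance $(\varphi(p^+),B')$ is $(k-1)$-liftable. By Lemmas 4.1(b) and 4.2(a), $(p,B)$ is 2-liftable. So $\nu\in\mathcal H$.

*If $\nu\in\mathcal H$, then some member of $\mathcal L(\nu)$ is $k$-normalescent, and if $k\ge k_0$ then some member is a $k$-quotient.* Choose $B\in\mathcal B$ with $(p,B)$ 2-liftable, and take $C^+\subseteq\mathbb R^k$ from Lemma 4.2(b). Let $\pi$ be the projection to $\mathbb R^{k-2}$ followed by $\varphi$. It is positive on $C^+\setminus\{0\}$. The semigroup $S=\pi(C^+\cap\mathbb Z^k)$ contains every $\varphi(p_i^+)$, and it is disjoint from $B'$ by Lemma 4.1(a). So $S\in\mathcal L(\nu)$, and $S$ is $k$-normalescent. If $k\ge k_0$, we may take $C^+$ simplicial, and then $S$ is a $k$-quotient by (E1).

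Consequently, an algorithm for $k$-normalescence, applied to each member of $\mathcal L(\nu)$, would decide $\mathcal H$. For $k\ge k_0$, so would an algorithm for any class lying between the $k$-quotients and the $k$-normalescent semigroups. ∎

## 5. The decidable cases

### 5.1. Proof of Theorem C

We may assume that $S\ne\mathbb N$, so 1 is a gap. Say that a compact convex set $T\subseteq\mathbb R^2$ *realizes* $S$ if $aT$ contains a lattice point for each generator $a$, and $gT$ contains none for each gap $g$.

The semigroup $S$ is a 3-quotient if and only if a rational triangle realizes it. For one direction, apply (E1) to the cone over $\{1\}\times T$. For the other, let $S=\langle b_1,b_2,b_3\rangle/d$. Choose coordinates on the lattice $\{x\in\mathbb Z^3:d\mid b\cdot x\}$ in which $b\cdot x/d$ is the first coordinate, and slice the positive orthant at height 1.

There are finitely many gaps, so a realizing set still realizes $S$ after a sufficiently small enlargement. It is therefore equivalent to ask for a realizing real triangle or point.

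A realizing set has no lattice point, and realization is invariant under affine automorphisms of $\mathbb Z^2$. By (E4) we may confine the triangle to the strip $0<y<c$, where $c=\omega+2$. Every triangle has the form
$$P=\{(x,y):\ x\ge\alpha_1y+\beta_1,\quad x\le\alpha_2y+\beta_2,\quad\sigma x\ge\alpha_3y+\beta_3\}$$
with $\sigma\in\{-1,0,1\}$ and real $\alpha_l,\beta_l$. Consider the following conditions on such a set $P$.

1. $P$ misses the lines $y=0$ and $y=c$.
2. For each generator $a$, there are integers $x$ and $j$ with $0<j<ca$ and $(x/a,j/a)\in P$.
3. For each gap $g$, there are no integers $x$ and $j$ with $0<j<cg$ and $(x/g,j/g)\in P$.

Conditions 1 and 2 make $P$ nonempty and place it in the strip, where the first two inequalities bound it. So $P$ is a triangle or a point. Hence $S$ is a 3-quotient if and only if some $P$ satisfies conditions 1–3.

These conditions involve only finitely many explicit rational values of $y$. For fixed $y$ and $\sigma$, membership in $P$ is linear in $x$ and the $\alpha_l,\beta_l$. So the existence of $P$ is decidable by (E5). ∎

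### 5.2. Three lemmas on lifts

By Lemma 2.1, $S$ is $k$-normalescent if and only if the instance formed by its generators and its gaps is $(k-1)$-liftable. The remaining half of Theorem B therefore follows from the next proposition.

**Proposition 5.1.** *If $m+r\le5$, it is decidable whether an instance in $\mathbb Z^m$ is $r$-liftable.*

For $b\in\operatorname{cone}(p)\cap\mathbb Z^m$, consider the rational polytope
$$\Pi_b=\Big\{\lambda\in\mathbb R_{\ge0}^I:\ \sum\lambda_ip_i=b\Big\}.$$
A lift $y$ avoids $b$ exactly when $y(\Pi_b)=\{\sum\lambda_iy_i:\lambda\in\Pi_b\}$ has no lattice point.

We regard an $r$-lift as a tuple of $r$ components in $\mathbb Z^I$. For a face $X$, let $\operatorname{Lin}(X)\subseteq\mathbb Z^X$ be the group of vectors $(u(p_i))_{i\in X}$, where $u$ ranges over the integer linear forms.

**Lemma 5.2.** *(a) The set of 1-lifts avoiding $B$ is effectively Presburger definable.*

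*(b) Fix $\eta\in\mathbb Z^I$. An $r$-lift $(\eta,y')$ avoids $B$ if and only if $y'$, as an $(r-1)$-lift of the configuration $(p_i,\eta_i)$, avoids the computable finite set $(B\times\mathbb Z)\cap C(\eta)$.*

*Proof.* A 1-lift $y$ avoids $b$ if and only if there is an integer $c$ with $c<\lambda\cdot y<c+1$ for every vertex $\lambda$ of $\Pi_b$. This proves (a). Part (b) is immediate from the definitions. ∎

**Lemma 5.3.** *Let $b$ be a lattice point in the relative interior of a face $X$. One can compute a finite set $\Phi\subseteq\mathbb Z^X$ with the following property. For every $r$-lift $y$ avoiding $b$, with $1\le r\le4$, there is $U\in GL_r(\mathbb Z)$ such that the first component of $Uy|_X$ lies in $\Phi+\operatorname{Lin}(X)$.*

*Proof.* By (E4), choose $U$ so that the first component $\eta$ of $Uy|_X$ varies by at most $\omega$ on $\Pi_b$. The polytope $\Pi_b$ has a rational point $\lambda$ whose coordinates in $X$ are all positive. For each vector $\tau$ in a basis of the lattice $\{\tau\in\mathbb Z^X:\sum\tau_ip_i=0\}$, compute $\varepsilon>0$ with $\lambda\pm\varepsilon\tau\in\Pi_b$. Then $|\tau\cdot\eta|\le\omega/(2\varepsilon)$.

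The integer vectors orthogonal to all these $\tau$ form a group containing $\operatorname{Lin}(X)$ with finite index. So $\eta$ lies in one of finitely many computable cosets of $\operatorname{Lin}(X)$. ∎

For an abelian group $Q$, the group $GL_2(\mathbb Z)$ acts on $Q^2$. Let $A=\begin{pmatrix}1&0\\1&1\end{pmatrix}$, so that
$$A^n(\alpha,\beta)=(\alpha,\ \beta+n\alpha).\tag{7}$$
For fixed $\alpha$, this expression is linear in $(n,\beta)$.

**Lemma 5.4.** *Given a finitely generated abelian group $Q$ and $\alpha,\alpha'\in Q$, one can compute finite sets $\mathcal G\subseteq GL_2(\mathbb Z)$ and $\Gamma\subseteq Q$ with the following property. Suppose $V\in GL_2(\mathbb Z)$, $V(\alpha,\beta)=(\alpha',\beta')$, and $(\alpha,\beta)$ is not torsion. Then*
$$V=A^{n_3}G_2A^{n_2}G_1A^{n_1}\qquad(G_1,G_2\in\mathcal G),$$
*and when these factors are applied in turn to $(\alpha,\beta)$, each power of $A$ acts on a pair whose first component lies in $\Gamma$.*

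*Proof.* If the entry $V_{12}$ is zero, then $V$ is a diagonal matrix times a power of $A$, and only the first components $\alpha$ and $\alpha'$ occur. So assume $V_{12}\ne0$.

Modulo torsion, $(\alpha,\beta)$ is a nonzero integer matrix $Z$ with two rows. The first rows of $Z$ and $VZ$ are known. Let $\Delta\ge1$ bound the absolute values of their entries. Some column of $Z$ is a nonzero integer multiple of a primitive vector $u$. Then the first entries of $u$ and $Vu$ are bounded by $\Delta$ as well.

A primitive vector with first entry bounded by $\Delta$ can be moved, by a power of $A$, to one with both entries bounded by $\Delta$. Hence
$$u=A^nGe_2,\qquad Vu=A^{n'}G'e_2,$$
with $G,G'$ in a computable finite subset of $GL_2(\mathbb Z)$. The matrix $G'^{-1}A^{-n'}VA^nG$ fixes $e_2$, so it equals $\operatorname{diag}(\pm1,1)A^c$ for some $c$. Thus
$$V=A^{n'}\,G'\operatorname{diag}(\pm1,1)\,A^c\,G^{-1}A^{-n}.$$

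The two outer powers of $A$ act on pairs with first components $\alpha$ and $\alpha'$. Modulo torsion, the middle power acts on $G^{-1}A^{-n}Z$. The first row of this matrix has entries $\pm\det(z,u)$, where $z$ runs over the columns of $Z$. The identity
$$V_{12}\det(z,u)=z_1(Vu)_1-u_1(Vz)_1$$
bounds these entries by $2\Delta^2$. Since the torsion subgroup of $Q$ is finite, the first component lies in a computable finite set. ∎

### 5.3. Proof of Proposition 5.1

We use induction on $r$. The case $r=0$ is trivial, and $r=1$ follows from Lemma 5.2(a). Let $r\ge2$, so that $m\le3$. After restricting to the span of $p$ and discarding points outside the cone, we may assume that $p$ spans $\mathbb R^m$ and $B\subseteq\operatorname{cone}(p)$. If $0\in B$ the answer is no, so assume $0\notin B$.

**Interior case.** Suppose a point of $B$ lies in the interior of the cone. By Lemma 5.3 and (L1), we may restrict the first component of the lift to a computable finite set. By Lemma 5.2(b), each choice gives an instance with parameters $(m+1,r-1)$, which is decidable by induction.

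From now on $B$ lies on the boundary. If $m=1$, then $B$ is empty. If $m=2$, the two extreme rays give independent instances by (L2). Each has $m=1$ and is either trivial or covered by the interior case. It remains to treat $m=3$ and $r=2$.

**Reduction to a cycle.** Among the faces whose relative interior meets $B$, let $X_1,\dots,X_c$ be the maximal ones, in cyclic order around the boundary. If $c=0$ there is nothing to decide. If $c=1$, restrict to $X_1$ and use the interior case. So let $c\ge2$, and read subscripts modulo $c$. Only consecutive faces can share indices, and each $Z_j=X_j\cap X_{j+1}$ is empty or an extreme ray.

For each extreme ray $R$, choose a function $\theta_R$ on the boundary indices that is positive on $R$, vanishes on the other extreme rays, and lies in $\operatorname{Lin}(X)$ on every two-dimensional face $X$. Such a function is obtained by linear interpolation and clearing denominators. For a proper face $X$ put
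$$Q(X)=\mathbb Z^X\big/\langle\theta_R|_X:\ R\text{ an extreme ray}\rangle .$$
The subgroup factored out has finite index in $\operatorname{Lin}(X)$. By (L1) and (L2), whether a lift avoids the part of $B$ on $X$ depends only on its class in $Q(X)^2$.

Classes in the groups $Q(X_j)^2$ that agree on every $Z_j$ come from a single lift. Indeed, representatives on two faces with a common ray $R$ differ on $R$ by $\theta_Rv$ for some $v\in\mathbb Z^2$. Correcting one representative by $\theta_Rv$ does not affect its other extreme ray.

Apply Lemma 5.3 to $X_j$, and let $\Phi_j\subseteq Q(X_j)$ be the image of $\Phi+\operatorname{Lin}(X_j)$. This is a computable finite set. Let $\Sigma_j\subseteq Q(X_j)^2$ be the set of classes that have first component in $\Phi_j$ and avoid the part of $B$ on $X_j$. By Lemma 5.2, $\Sigma_j$ is effectively Presburger definable in terms of integer representatives.

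We claim that the instance is 2-liftable if and only if there are $\eta_j\in\Sigma_j$ and $V_j\in GL_2(\mathbb Z)$ with
$$V_j\,\eta_j|_{Z_j}=\eta_{j+1}|_{Z_j}\qquad(1\le j\le c)\tag{8}$$
and
$$V_c\cdots V_1=1 .\tag{9}$$
Given a lift $y$ avoiding $B$, Lemma 5.3 provides $U_j$ such that the class $\eta_j$ of $U_jy|_{X_j}$ lies in $\Sigma_j$. Take $V_j=U_{j+1}U_j^{-1}$. Conversely, put $U_1=1$ and $U_{j+1}=V_jU_j$. By (8) and (9), the classes $U_j^{-1}\eta_j$ agree on all overlaps, so they come from a lift avoiding $B$.

**Deciding (8) and (9).** Split into finitely many cases according to the first components of the $\eta_j$, and according to the set $J$ of those $j$ for which $\eta_j|_{Z_j}$ is torsion. These are Presburger conditions.

For $j\notin J$, write $V_j$ as in Lemma 5.4. Split further according to $G_1$, $G_2$ and the three first components in $\Gamma$. By (7), the requirement that these first components occur and that (8) holds for this $j$ is a Presburger condition on $\eta_j$, $\eta_{j+1}$ and the three exponents.

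If $J$ is empty, then (9) is a Presburger condition on the exponents, by (E6).

If $J$ is nonempty, let $M\geq1$ annihilate the torsion of every $Q(Z_j)$. For $j\in J$, condition (8) depends on $V_j$ only modulo $M$. We may therefore weaken (9) to a congruence modulo $M$. Indeed, if the congruence holds, pick one $j\in J$ and replace $V_j$ by the unique matrix that makes (9) exact; this does not change $V_j$ modulo $M$. The matrices $V_j$ with $j\in J$ may now be taken from a finite set of representatives. The congruence depends only on the exponents modulo $M$, so it is again a Presburger condition.

In every case we obtain a sentence of Presburger arithmetic, which is decidable by (E5). This proves Proposition 5.1 and completes the proof of Theorem B. ∎

## 6. Concluding remarks

Both properties are semidecidable: one can search through all quotient representations, or through all lifts. So the undecidable recognition problems in Theorems A and B are Turing equivalent to the halting problem.

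The constant $k_0$ can be computed from any Diophantine representation of the halting set, but it is very large. We have not determined whether $k$-quotients can be recognized for $4\le k<k_0$. Our reduction also gives no bound on the number of generators of the semigroups in $\mathcal L(\nu)$, so it leaves open whether the two ranks are computable for each fixed embedding dimension.
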